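\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbf{d}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\p}{\partial}
\newcommand{\hD}{\hat{D}}
\newcommand{\Leb}{\mathrm{Leb}}

\begin{document}

\title{A short proof of the Sobolev embeddings\\ for kinetic Fokker-Planck equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the Lorentz, Trudinger and Morrey embeddings of Pascucci and Pesce
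for the first order intrinsic Sobolev space of a homogeneous Kolmogorov operator, in the whole
range $1\le p<\infty$. All three come from one integral bound for increments, obtained by
conjugating the diffusion directions with the flow of the drift. The first two then follow by
comparing the volume of a level set with that of a ball, and the third by comparing means.
Iterated commutators, mollifiers, interpolation theory and a preliminary subcritical embedding are
not needed.
\end{abstract}

\section{Introduction}

This note contains a short, self-contained proof of the main theorem of \cite{PP}. That theorem
gives the integrability and the continuity of functions having one derivative along the diffusion
of a kinetic Fokker-Planck equation and half a derivative along its drift.

Given $d\le N$ and a real $N\times N$ matrix $B$, we work on $\R\times\R^N$, with variables
$z=(t,x)$, and with the vector fields
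\begin{equation}\label{fields}
 \p_{x_1},\dots,\p_{x_d},\qquad Y=\p_t+\langle Bx,\nabla_x\rangle .
\end{equation}
They are required to satisfy H\"ormander's condition, in the homogeneous form recalled in Section
\ref{assumptions}. The basic example comes from the Langevin dynamics: here
$x=(v,y)\in\R^d\times\R^d$ collects velocity and position, the diffusion acts on $v$, and
$Y=\p_t+\langle v,\nabla_y\rangle$.

Function spaces built on H\"ormander vector fields have long been studied (see \cite{Hor},
\cite{RS}, \cite{Morb}). For the system \eqref{fields}, in which $Y$ counts as two derivatives, the
intrinsic H\"older spaces $C^{n,\alpha}_B$ were developed in \cite{PPP} and the Sobolev spaces
$W^{n,p}_B$ in \cite{PP}. The embeddings of \cite{PP} were later used in \cite{PesPor} to treat
fractional orders, and for the Langevin drift $W^{1,2}_B$ is identified in \cite{Nys} as the domain
in the kinetic Kato square root problem. Kinetic Sobolev inequalities under different hypotheses on
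$Yu$ can be found in \cite{AN} and \cite{DMNZ}.

We prove the following result, which is Theorem 1.1 of \cite{PP}. The spaces and the homogeneous
dimension $\Q$, equal to $4d+2$ in the Langevin case, are defined in Section \ref{prelim} and
Appendix \ref{app}. All inclusions are continuous.

\begin{theorem}[\bf $W^{1,p}_B$ embeddings]\label{main}
Let Assumptions \ref{A1} and \ref{A2} hold and let $1\le p<\infty$.
\begin{itemize}
\item[i)] If $p<\Q$ and $\frac1{p^*}=\frac1p-\frac1\Q$, then
\[
 W^{1,p}_B\subseteq L^{q,p}\subseteq L^q,\qquad p\le q\le p^*.
\]
\item[ii)] If $p>\Q$, then
\[
 W^{1,p}_B\subseteq C^{0,1-\frac{\Q}{p}}_B.
\]
\item[iii)] If $p=\Q$, then
\[
 W^{1,\Q}_B\subseteq L^{q,\Q}\subseteq L^q,\qquad \Q\le q<\infty,
\]
and each $u\in W^{1,\Q}_B$ satisfies
\begin{equation}\label{trud}
 \int_{|u|>\delta}e^{\lambda|u(z)|^{\frac{\Q}{\Q-1}}}dz<\infty,\qquad \lambda,\delta>0.
\end{equation}
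\end{itemize}
\end{theorem}

The only earlier proof we know is the one in \cite{PP}. It estimates translations along recursively
defined commutator paths, correcting one layer of variables at a time. It then approximates by
mollification, reaches a subcritical Lebesgue space by real interpolation, makes that embedding
homogeneous by scaling, and finally applies Tartar's truncations \cite{Tar1}. We keep the
truncations and replace everything that precedes them by two observations.

The first is that \emph{conjugates can be used in place of commutators}. If we follow $Y$ for time
$-s$, move by $h\e_i$ with $i\le d$, and follow $Y$ for time $s$, the result is exactly the
Euclidean translation by $he^{sB}\e_i$. These vectors span $\R^N$, so there are no errors to
correct. The second is that \emph{a function supported on a set of measure $m$ vanishes on half of
every ball of measure $2m$}. This turns the translation estimate directly into a bound for the
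truncations, with the critical exponent. For ii) we only compare means over balls, which also
avoids a step of \cite{PP} that does not hold as written (see Remark \ref{shift}).

Each of these devices is known in other contexts. The translation estimate \eqref{transl} is the
lowest order case of \cite[Theorem 4.1]{PP}, and estimates of this type go back to \cite{Hor}. The
spanning property is Kalman's criterion from control theory, and paths alternating transport with
velocity shifts are used in \cite{GM}. The volume comparison is the idea behind the isoperimetric
inequality of Coulhon and Saloff-Coste \cite{CSC}; it is applied to rearrangements in \cite{Mart}.
Truncation is due to Maz'ya \cite{Maz} and was developed in general settings in \cite{BCLS} and
\cite{AB}. Our choice of levels and the way we sum over them, including the derivation of the
Trudinger type bound \eqref{trud}, follow Tartar \cite{Tar1}, \cite{Tar2}. The comparison of means
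is the classical argument of Morrey and Campanato \cite{Camp}. Our contribution is to show that
these few steps suffice. No result of \cite{PP} is used.

\medskip
Section \ref{prelim} fixes the setting. The bound for increments is proved in Section \ref{incr}
and Theorem \ref{main} in Section \ref{proof}. Appendix \ref{app} lists the elementary properties
of rearrangements that we need.

\medskip
Functions are real valued and $\Leb$ is the Lebesgue measure. The symbol $\lesssim$ stands for an
inequality up to a factor depending only on $B$, $d$, $p$ and, where it appears, $q$.

\section{Preliminaries}\label{prelim}

\subsection{Assumptions}\label{assumptions}

The hypotheses are those of \cite{PP}; their meaning for the operator
$\frac12\sum_{i\le d}\p_{x_i}^2-Y$ is explained in \cite{LP}.

\begin{assumption}[\bf H\"ormander's condition]\label{A1}
There are integers $d=d_0\ge d_1\ge\dots\ge d_r\ge1$, with sum $N$, and $d_j\times d_{j-1}$
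matrices $B_j$ of rank $d_j$ such that
\[
 B=\begin{pmatrix}
 *&*&\cdots&*&*\\
 B_1&*&\cdots&*&*\\
 0&B_2&\cdots&*&*\\
 \vdots&\vdots&\ddots&\vdots&\vdots\\
 0&0&\cdots&B_r&*
 \end{pmatrix}.
\]
\end{assumption}

\begin{assumption}[\bf Homogeneity]\label{A2}
The blocks marked by $*$ vanish.
\end{assumption}

Let $\R^N=V_0\oplus\dots\oplus V_r$ be the corresponding splitting of the coordinates and let
$x^{[j]}$ be the component of $x$ in $V_j$. The space $V_0$ is spanned by the first $d$ canonical
vectors $\e_1,\dots,\e_d$, and the assumptions give
\begin{equation}\label{layers}
 BV_{j-1}=V_j,\quad 1\le j\le r,\qquad BV_r=\{0\}.
\end{equation}
In particular $B$ is nilpotent, so $\det e^{sB}=1$.

\subsection{Intrinsic spaces of first order}

The flows of the fields \eqref{fields} are $e^{h\p_{x_i}}(t,x)=(t,x+h\e_i)$ and
$e^{hY}(t,x)=(t+h,e^{hB}x)$.

\begin{definition}[\bf H\"older space]
For $0<\alpha\le1$, the space $C^{0,\alpha}_B$ consists of the functions for which
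\[
 \|u\|_{C^{0,\alpha}_B}:=\sup|u|
 +\sum_{i=1}^d\sup_{z,\,h\ne0}\frac{|u(e^{h\p_{x_i}}z)-u(z)|}{|h|^{\alpha}}
 +\sup_{z,\,h\ne0}\frac{|u(e^{hY}z)-u(z)|}{|h|^{\alpha/2}}<\infty .
\]
\end{definition}

\begin{definition}[\bf Sobolev space]
For $1\le p<\infty$, the space $W^{1,p}_B$ consists of the functions $u\in L^p(\R^{N+1})$ with weak
derivatives $\nabla_du=(\p_{x_1}u,\dots,\p_{x_d}u)$ in $L^p$ and with
\[
 [u]_{Y,\frac12,p}:=\left(\int_{|h|\le1}\|u(e^{hY}\cdot)-u\|_p^p\,
 \frac{dh}{|h|^{1+\frac p2}}\right)^{\frac1p}<\infty .
\]
Its norm is $\|u\|_{W^{1,p}_B}:=\|u\|_p+\|\nabla_du\|_p+[u]_{Y,\frac12,p}$.
\end{definition}

It is convenient to work with the energy
\begin{equation}\label{energy}
 \E(u):=\sum_{i=1}^d\|\p_{x_i}u\|_p^p
 +\int_{\R}\|u(e^{hY}\cdot)-u\|_p^p\,\frac{dh}{|h|^{1+\frac p2}} .
\end{equation}
Since $e^{hY}$ preserves the measure, the range $|h|>1$ contributes at most
$\frac4p2^p\|u\|_p^p$. Hence $\E(u)\lesssim\|u\|^p_{W^{1,p}_B}$.

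\subsection{Translations, dilations and balls}

The operation
\[
 (t,x)\circ(s,\xi)=(t+s,\,e^{sB}x+\xi)
\]
makes $\R^{N+1}$ a group, in which $e^{h\p_{x_i}}z=z\circ(0,h\e_i)$ and $e^{hY}z=z\circ(h,0)$. Left
and right translations have Jacobian one. For $\lambda>0$ put
\[
 D_\lambda(t,x)=(\lambda^2t,\hD_\lambda x),\qquad
 \hD_\lambda x=\sum_{j=0}^r\lambda^{2j+1}x^{[j]} .
\]
By \eqref{layers} we have $\hD_\lambda B=\lambda^2B\hD_\lambda$, and therefore
\begin{equation}\label{dil}
 \hD_\lambda e^{sB}=e^{\lambda^2sB}\hD_\lambda .
\end{equation}
Thus $D_\lambda$ is a group automorphism. Its Jacobian is $\lambda^\Q$, where
\[
 \Q:=2+\sum_{j=0}^r(2j+1)d_j
\]
is the homogeneous dimension. Finally we set
\[
 \|(t,x)\|_B:=|t|^{\frac12}+\sum_{j=0}^r|x^{[j]}|^{\frac1{2j+1}},\qquad
 U_\rho(z):=\{w:\|z^{-1}\circ w\|_B\le\rho\},
\]
and $U_\rho:=U_\rho(0)$. We have $\|D_\lambda z\|_B=\lambda\|z\|_B$, so
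$U_\rho(z)=z\circ D_\rho U_1$ and
\begin{equation}\label{vol}
 \Leb(U_\rho(z))=\kappa\rho^\Q,\qquad \kappa:=\Leb(U_1)\in\,]0,\infty[.
\end{equation}

\section{Increments in $W^{1,p}_B$}\label{incr}

\begin{proposition}\label{prop}
Let $1\le p<\infty$ and $u\in W^{1,p}_B$. Then
\begin{equation}\label{transl}
 \|u(\cdot\circ\zeta)-u\|_p\lesssim\|\zeta\|_B\,\E(u)^{\frac1p},\qquad\zeta\in\R^{N+1},
\end{equation}
and consequently
\begin{equation}\label{key}
 \int_{\R^{N+1}}dz\int_{U_\rho(z)}|u(w)-u(z)|^p\,dw\lesssim\rho^{\Q+p}\,\E(u),\qquad\rho>0.
\end{equation}
\end{proposition}

\begin{proof}
Write $\omega(\zeta):=\|u(\cdot\circ\zeta)-u\|_p$ and $A:=\E(u)^{1/p}$. Right translations preserve
the $L^p$ norm, so
\begin{equation}\label{subadd}
 \omega(\zeta\circ\eta)\le\omega(\zeta)+\omega(\eta),\qquad\omega(\zeta^{-1})=\omega(\zeta).
\end{equation}

\medskip\noindent\textit{Step 1: the vector fields.}
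Integrating $\p_{x_i}u$ along segments gives $\omega(0,h\e_i)\le|h|A$ for $i\le d$. Next, for
$0<s<h$ we have $\omega(h,0)\le\omega(s,0)+\omega(h-s,0)$. We take the $L^p$ norm in $s\in\,]0,h[$
and use $1\le(h/s)^{1+p/2}$ to find
\[
 h^{\frac1p}\,\omega(h,0)\le2\left(\int_0^h\omega(s,0)^p\,ds\right)^{\frac1p}
 \le2h^{\frac1p+\frac12}A .
\]
By \eqref{subadd}, $\omega(h,0)\le2|h|^{1/2}A$ for every $h\in\R$.

\medskip\noindent\textit{Step 2: their conjugates.}
The identity
\[
 (0,he^{sB}\e_i)=(-s,0)\circ(0,h\e_i)\circ(s,0)
\]
and Step 1 give
\begin{equation}\label{conj}
 \omega(0,he^{sB}\e_i)\le\big(|h|+4|s|^{\frac12}\big)A,\qquad h,s\in\R,\quad i\le d .
\end{equation}

\medskip\noindent\textit{Step 3: arbitrary translations.}
The span of the vectors $e^{sB}\e_i$, with $s\in\R$ and $i\le d$, contains their derivatives
$B^j\e_i$ at $s=0$. By \eqref{layers} it is therefore $\R^N$. Fix once and for all a basis
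$e^{s_1B}\e_{i_1},\dots,e^{s_NB}\e_{i_N}$ among these vectors.

Given $\zeta\ne0$, let $\lambda=\|\zeta\|_B$ and write $\zeta=D_\lambda(s,\xi)$. The point
$(s,\xi)$ lies in the bounded set $U_1$, so $|s|\le1$ and $\xi=\sum_jh_je^{s_jB}\e_{i_j}$ with
$|h_j|\lesssim1$. By \eqref{dil},
\[
 \zeta=(\lambda^2s,0)\circ\big(0,\lambda h_1e^{\lambda^2s_1B}\e_{i_1}\big)\circ\dots\circ
 \big(0,\lambda h_Ne^{\lambda^2s_NB}\e_{i_N}\big).
\]
By Step 1 and \eqref{conj}, $\omega\lesssim\lambda A$ on each factor. Now \eqref{subadd} gives
\eqref{transl}.

Finally, substituting $w=z\circ\zeta$ shows that the left-hand side of \eqref{key} equals
$\int_{U_\rho}\omega(\zeta)^p\,d\zeta$. So \eqref{key} follows from \eqref{transl} and \eqref{vol}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

For $u\in W^{1,p}_B$, with decreasing rearrangement $u^*$, we consider Tartar's levels and their
gaps
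\[
 a_k:=u^*(2^k),\qquad b_k:=a_k-a_{k+1}\ge0,\qquad k\in\Z .
\]
Parts i) and iii) both rest on the next estimate.

\begin{lemma}\label{levels}
For $1\le p<\infty$ and $u\in W^{1,p}_B$ we have
\begin{equation}\label{gaps}
 \sum_{k\in\Z}2^{k\left(1-\frac p\Q\right)}b_k^p\lesssim\E(u).
\end{equation}
\end{lemma}

\begin{proof}
Let $v_k:=\phi_k(u)$, where $\phi_k(y):=\min\{(|y|-a_{k+1})^+,b_k\}$. We claim that
\begin{equation}\label{split}
 \sum_{k\in\Z}\E(v_k)\le\E(u).
\end{equation}
Indeed, $|\phi_k(y)-\phi_k(y')|$ is the length of the part of $]a_{k+1},a_k[$ lying between $|y|$
and $|y'|$. These intervals are disjoint, so
\[
 \sum_k|\phi_k(y)-\phi_k(y')|^p\le\Big(\sum_k|\phi_k(y)-\phi_k(y')|\Big)^p\le|y-y'|^p .
\]
This settles the last term in \eqref{energy}. For the other terms we use the usual chain rule for
truncations (\cite[Theorem 7.8]{GT}, applied on lines parallel to $\e_i$): almost everywhere,
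$|\p_{x_i}v_k|$ equals $|\p_{x_i}u|$ on the set $\{a_{k+1}<|u|<a_k\}$ and is zero outside it. These
sets are disjoint too, and \eqref{split} follows. Since $0\le v_k\le|u|$, we also have
$v_k\in W^{1,p}_B$.

Now fix $k$ and choose $\rho$ so that $\kappa\rho^\Q=2^{k+2}$. By \eqref{meas}, we have $v_k=b_k$
on the set $\{|u|\ge a_k\}$, of measure at least $2^k$, and $v_k=0$ outside the set
$\{|u|>a_{k+1}\}$, of measure at most $2^{k+1}$. Hence every ball $U_\rho(z)$ contains a set of
measure at least $2^{k+1}$ on which $v_k$ vanishes. Applying \eqref{key} to $v_k$, we get
\[
 2^k\,2^{k+1}\,b_k^p\le\int_{|u|\ge a_k}dz\int_{U_\rho(z)}|v_k(w)-v_k(z)|^p\,dw
 \lesssim2^{k\left(1+\frac p\Q\right)}\E(v_k).
\]
Divide by $2^{k(1+p/\Q)}$, sum over $k$ and use \eqref{split}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $u\in W^{1,p}_B$.

\medskip\noindent[{\it Case $p\le\Q$: Lorentz embeddings}]
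The exponents in i) and iii) are exactly the finite $q$ with $1-\frac p\Q\le\frac pq\le1$. For such
$q$, by \eqref{gaps} and \eqref{Lp},
\[
 \sum_{k\in\Z}2^{\frac{kp}q}b_k^p
 \le\sum_{k\le0}2^{k\left(1-\frac p\Q\right)}b_k^p+\sum_{k>0}2^ka_k^p
 \lesssim\|u\|_{W^{1,p}_B}^p .
\]
Since $a_k\to0$ as $k\to+\infty$, we have
\[
 2^{\frac kq}a_k=\sum_{j\ge0}2^{-\frac jq}\,2^{\frac{k+j}q}b_{k+j}.
\]
Then \eqref{discr} and the triangle inequality in $\ell^p(\Z)$ yield
\[
 \|u\|_{L^{q,p}}\lesssim\big\|(2^{\frac kq}a_k)_k\big\|_{\ell^p}
 \le\frac{1}{1-2^{-1/q}}\big\|(2^{\frac kq}b_k)_k\big\|_{\ell^p}\lesssim\|u\|_{W^{1,p}_B}.
\]
As $L^{q,p}\subseteq L^q$ for $p\le q$, this proves i) and the inclusions in iii).

\medskip\noindent[{\it Case $p=\Q$: exponential integrability}]
Here \eqref{gaps} says that $\sum_kb_k^\Q<\infty$. Put $\gamma=\frac\Q{\Q-1}$. For $n>m\ge0$,
H\"older's inequality gives
\[
 a_{-n}=a_{-m}+\sum_{k=-n}^{-m-1}b_k
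 \le a_{-m}+n^{\frac1\gamma}\Big(\sum_{k<-m}b_k^\Q\Big)^{\frac1\Q}.
\]
Dividing by $n^{1/\gamma}$ and letting first $n$ and then $m$ tend to infinity, we see that
$a_{-n}^\gamma/n\to0$. The number $\mu:=\Leb(|u|>\delta)$ is finite because $u\in L^p$. By
equimeasurability and the monotonicity of $u^*$,
\[
 \int_{|u|>\delta}e^{\lambda|u|^\gamma}dz=\int_0^{\mu}e^{\lambda u^*(\tau)^\gamma}d\tau
 \le\mu e^{\lambda a_0^\gamma}+\sum_{n\ge1}2^{-n}e^{\lambda a_{-n}^\gamma}<\infty ,
\]
which is \eqref{trud}.

\medskip\noindent[{\it Case $p>\Q$}]
Put $\alpha=1-\frac\Q p$ and $A=\E(u)^{1/p}$, and let $u_\rho(z)$ be the mean of $u$ over
$U_\rho(z)$. By compactness, $\|\eta^{-1}\circ\zeta\circ\eta'\|_B$ has a finite maximum $M$ over
$\eta,\zeta,\eta'\in U_1$. Suppose that $z'\in U_\rho(z)$, $w\in U_\rho(z)$ and
$w'\in U_{\rho/2}(z')$. Since $D_\rho$ is an automorphism and
\[
 w^{-1}\circ w'=(z^{-1}\circ w)^{-1}\circ(z^{-1}\circ z')\circ(z'^{-1}\circ w'),
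\]
we have $w'\in U_{M\rho}(w)$. Jensen's inequality, \eqref{vol} and \eqref{key} therefore give, for
all $z'\in U_\rho(z)$,
\begin{equation}\label{means}
 |u_\rho(z)-u_{\rho/2}(z')|^p
 \lesssim\rho^{-2\Q}\int_{\R^{N+1}}dw\int_{U_{M\rho}(w)}|u(w')-u(w)|^p\,dw'
 \lesssim\rho^{\alpha p}A^p .
\end{equation}
Taking $z'=z$ and summing a geometric series, we find that $u_{2^{-j}}$ converges uniformly as
$j\to\infty$. The limit equals $u$ almost everywhere, because Jensen's inequality and \eqref{key}
also give $\|u_\rho-u\|_p\lesssim\rho A$. We choose this limit as the representative of $u$. Then
\begin{equation}\label{unif}
 \sup|u-u_\rho|\lesssim\rho^\alpha A,\qquad\rho=2^{-j},\quad j\in\Z .
\end{equation}
In particular $\sup|u|\lesssim\sup|u_1|+A\lesssim\|u\|_p+A$. Given $z\ne z'$, choose $\rho=2^{-j}$
with $\rho/2<\|z^{-1}\circ z'\|_B\le\rho$. By \eqref{means} and \eqref{unif},
\begin{align*}
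 |u(z)-u(z')|&\le|u(z)-u_\rho(z)|+|u_\rho(z)-u_{\rho/2}(z')|+|u_{\rho/2}(z')-u(z')|\\
 &\lesssim\|z^{-1}\circ z'\|_B^\alpha\,A .
\end{align*}
For $z'=e^{h\p_{x_i}}z$ with $i\le d$, and for $z'=e^{hY}z$, the quantity $\|z^{-1}\circ z'\|_B$
equals $|h|$ and $|h|^{1/2}$ respectively. Hence
$\|u\|_{C^{0,\alpha}_B}\lesssim\|u\|_{W^{1,p}_B}$, which is ii).
\end{proof}

\begin{remark}\label{shift}
In Section 6 of the arXiv version of \cite{PP}, part ii) is deduced by applying an $L^\infty$
estimate to $u^h-u$, where $u^h:=u(e^{h\p_{x_i}}\cdot)$. This uses that the seminorm
$\|\nabla_d\cdot\|_p+[\,\cdot\,]_{Y,\frac12,p}$ of $u^h-u$ is at most twice that of $u$. Because
the flows do not commute, no such bound holds in general. In the Langevin case with $d=1$, take
$u\ne0$ smooth and supported in $[-1,1]^3$. For $h>4$ and $|s|>4/h$, the functions $u^h$ and
$u^h(e^{sY}\cdot)$ have disjoint supports, so
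\[
 [u^h]_{Y,\frac12,p}^p\ge2\|u\|_p^p\int_{4/h<|s|\le1}\frac{ds}{|s|^{1+\frac p2}}
 \longrightarrow\infty\qquad\text{as }h\to\infty .
\]
The proof above never uses the seminorm of a translate, and it confirms ii) as stated.
\end{remark}

\appendix
\section{Rearrangements and Lorentz spaces}\label{app}

Let $u\in L^p(\R^{N+1})$ with $1\le p<\infty$. Its decreasing rearrangement is
\[
 u^*(\tau):=\inf\{\lambda\ge0:\Leb(|u|>\lambda)\le\tau\},\qquad\tau>0 ,
\]
which is finite by Chebyshev's inequality. Since $\lambda\mapsto\Leb(|u|>\lambda)$ is
non-increasing and right continuous,
\begin{equation}\label{equi}
 u^*(\tau)>\lambda\quad\Longleftrightarrow\quad\Leb(|u|>\lambda)>\tau .
\end{equation}
In particular $|u|$ and $u^*$ are equimeasurable. The levels $a_k=u^*(2^k)$ satisfy
\begin{equation}\label{meas}
 \Leb(|u|>a_k)\le2^k\le\Leb(|u|\ge a_k).
\end{equation}
The first inequality is \eqref{equi} with $\lambda=a_k$. The second is trivial if $a_k=0$;
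otherwise let $\lambda\uparrow a_k$ in \eqref{equi}, noting that the sets $\{|u|>\lambda\}$ have
finite measure for $\lambda>0$. Moreover $2^{k-1}a_k^p\le\int_{2^{k-1}}^{2^k}u^*(\tau)^pd\tau$, so
\begin{equation}\label{Lp}
 \sum_{k\in\Z}2^ka_k^p\le2\|u\|_p^p ,
\end{equation}
and $a_k\to0$ as $k\to+\infty$.

For $1\le q<\infty$, the Lorentz space $L^{q,p}$ is defined by the finiteness of
\[
 \|u\|_{L^{q,p}}:=\left(\int_0^\infty\big(\tau^{\frac1q}u^*(\tau)\big)^p\,
 \frac{d\tau}\tau\right)^{\frac1p}.
\]
On $[2^k,2^{k+1}]$ we have $2^{k/q}a_{k+1}\le\tau^{1/q}u^*(\tau)\le2^{(k+1)/q}a_k$, and therefore
\begin{equation}\label{discr}
 \|u\|_{L^{q,p}}\lesssim\big\|(2^{\frac kq}a_k)_k\big\|_{\ell^p}\lesssim\|u\|_{L^{q,p}} .
\end{equation}
Since $\ell^p\subseteq\ell^q$ for $p\le q$, it follows that $L^{q,p}\subseteq L^{q,q}=L^q$ in that
range.

\begin{thebibliography}{99}

\bibitem{AB}
{\sc Alonso Ruiz, P., and Baudoin, F.}
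\newblock Gagliardo-Nirenberg, Trudinger-Moser and Morrey inequalities on Dirichlet spaces.
\newblock {\em arXiv:2001.06157\/} (2020).

\bibitem{AN}
{\sc Auscher, P., and Niebel, L.}
\newblock Kinetic Sobolev spaces.
\newblock {\em arXiv:2603.17491\/} (2026).

\bibitem{BCLS}
{\sc Bakry, D., Coulhon, T., Ledoux, M., and Saloff-Coste, L.}
\newblock Sobolev inequalities in disguise.
\newblock {\em Indiana Univ. Math. J. 44\/} (1995), 1033--1074.

\bibitem{Camp}
{\sc Campanato, S.}
\newblock Propriet\`a di h\"olderianit\`a di alcune classi di funzioni.
\newblock {\em Ann. Scuola Norm. Sup. Pisa (3) 17\/} (1963), 175--188.

\bibitem{CSC}
{\sc Coulhon, T., and Saloff-Coste, L.}
\newblock Isop\'erim\'etrie pour les groupes et les vari\'et\'es.
\newblock {\em Rev. Mat. Iberoamericana 9\/} (1993), 293--314.

\bibitem{DMNZ}
{\sc Dietert, H., Mouhot, C., Niebel, L., and Zacher, R.}
\newblock Critical trajectories in kinetic geometry.
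\newblock {\em arXiv:2508.14868\/} (2025).

\bibitem{GT}
{\sc Gilbarg, D., and Trudinger, N.~S.}
\newblock {\em Elliptic partial differential equations of second order}.
\newblock Classics in Mathematics. Springer, Berlin, 2001.

\bibitem{GM}
{\sc Guerand, J., and Mouhot, C.}
\newblock Quantitative De Giorgi methods in kinetic theory.
\newblock {\em J. \'Ec. polytech. Math. 9\/} (2022), 1159--1181.

\bibitem{Hor}
{\sc H\"ormander, L.}
\newblock Hypoelliptic second order differential equations.
\newblock {\em Acta Math. 119\/} (1967), 147--171.

\bibitem{LP}
{\sc Lanconelli, E., and Polidoro, S.}
\newblock On a class of hypoelliptic evolution operators.
\newblock {\em Rend. Sem. Mat. Univ. Politec. Torino 52\/} (1994), 29--63.

\bibitem{Mart}
{\sc Mart\'{\i}n, J.}
\newblock Oscillation inequalities, lower ball growth and Sobolev embeddings on metric measure
spaces.
\newblock {\em arXiv:2606.26051\/} (2026).

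\bibitem{Maz}
{\sc Maz'ya, V.}
\newblock {\em Sobolev spaces with applications to elliptic partial differential equations},
vol.~342 of {\em Grundlehren der mathematischen Wissenschaften}.
\newblock Springer, Heidelberg, 2011.

\bibitem{Morb}
{\sc Morbidelli, D.}
\newblock Fractional Sobolev norms and structure of Carnot-Carath\'eodory balls for H\"ormander
vector fields.
\newblock {\em Studia Math. 139\/} (2000), 213--244.

\bibitem{Nys}
{\sc Nystr\"om, K.}
\newblock The kinetic Kato square root problem.
\newblock {\em arXiv:2611.03104\/} (2026).

\bibitem{PPP}
{\sc Pagliarani, S., Pascucci, A., and Pignotti, M.}
\newblock Intrinsic Taylor formula for Kolmogorov-type homogeneous groups.
\newblock {\em J. Math. Anal. Appl. 435\/} (2016), 1054--1087.

\bibitem{PP}
{\sc Pascucci, A., and Pesce, A.}
\newblock Sobolev embeddings for kinetic Fokker-Planck equations.
\newblock {\em J. Funct. Anal. 286\/} (2024), 110344. Numbering refers to arXiv:2209.05124.

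\bibitem{PesPor}
{\sc Pesce, A., and Portaro, S.}
\newblock Fractional Sobolev spaces related to an ultraparabolic operator.
\newblock {\em arXiv:2501.05898\/} (2025).

\bibitem{RS}
{\sc Rothschild, L.~P., and Stein, E.~M.}
\newblock Hypoelliptic differential operators and nilpotent groups.
\newblock {\em Acta Math. 137\/} (1976), 247--320.

\bibitem{Tar1}
{\sc Tartar, L.}
\newblock Imbedding theorems of Sobolev spaces into Lorentz spaces.
\newblock {\em Boll. Unione Mat. Ital. Sez. B (8) 1\/} (1998), 479--500.

\bibitem{Tar2}
{\sc Tartar, L.}
\newblock {\em An introduction to Sobolev spaces and interpolation spaces}, vol.~3 of
{\em Lecture Notes of the Unione Matematica Italiana}.
\newblock Springer, Berlin, 2007.

\end{thebibliography}

\end{document}
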